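\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf1}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\sech}{sech}
\title[Eternal solutions of the Fujita equation]{Volume criteria for nonexistence of eternal solutions of the Fujita equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
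\begin{document}
\raggedbottom
\begin{abstract}
Let $0<s\le1$ and $q>1$. We prove that $\partial_tu+(-\Delta)^su=u^q$ has no nonzero bounded nonnegative solution defined for all real times on a complete Riemannian manifold or a weighted graph whose balls satisfy $V(R)=o(R^{2sq/(q-1)}\Theta_s(R)^{1/(q-1)})$. Here $\Theta_s(R)=\log R$ for $s<1$ and $\Theta_1(R)=\log\log R$. There is no other geometric hypothesis, and on graphs boundedness is automatic. For $1<q<3$ the iterated logarithm is the exact threshold on manifolds. We construct a complete three-manifold, satisfying the volume bound with $O$ in place of $o$, which carries a bounded positive eternal solution but no positive solution of $-\Delta u\ge u^q$.
\end{abstract}
\maketitle

\section{Introduction}
A solution of a parabolic equation is called eternal if it exists for all real times. Liouville theorems for eternal solutions underlie the universal bounds and decay estimates for superlinear heat equations \cite{PQS}. We ask which growth of the volume $V(R)$ of concentric balls excludes nonzero nonnegative eternal solutions of
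\begin{equation}\label{eq:main}
 \partial_tu+A^su=u^q,\qquad 0<s\le1,\quad q>1.
\end{equation}
The operator $A$ is the nonnegative Laplacian of a complete manifold or the normalized Laplacian of a weighted graph. Throughout the paper,
\[
 D=\frac{2sq}{q-1},\qquad
 \Theta_s(R)=\begin{cases}\log R,&0<s<1,\\ \log\log R,&s=1.\end{cases}
\]

The stationary problem is well understood. For $s=1$, Grigor'yan and Sun \cite{GS} showed that $Au\ge u^q$ has no positive solution on a manifold with $V(R)\le CR^D(\log R)^{1/(q-1)}$. The sharper sufficient condition
\begin{equation}\label{eq:elliptic}
 \int^\infty\frac{R^{2sq-1}}{V(R)^{q-1}}\,dR=\infty
\end{equation}
was conjectured for $s=1$ in \cite{GSV}. It was proved by Gu, Hao, Huang, and Sun \cite{GHHS1} on graphs and by Qin and Sun \cite{QS} on manifolds. Cheng \cite{Cheng} proved it in both settings for $0<s<1$. In $\R^n$ the degree $D$ corresponds to the Serrin exponent $n/(n-2s)$. For time-dependent supersolutions with $s=1$, the critical degree is only $2/(q-1)$ \cite{GHHS2,QS}, which corresponds to the Fujita exponent. Supersolution methods cannot go further, because a small global solution, extended by zero to negative times, is an eternal supersolution.

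The Liouville theorems that go beyond the Fujita exponent use the equation together with strong information on the space. In $\R^n$ with $s=1$, Quittner used energy estimates to treat $q<n/(n-2)$ \cite{Q16} and then $q<(n+2)/(n-2)$ \cite{Q21}. Wu and Zhou \cite{WZ} and Song and Wu \cite{SW} reached the latter range under nonnegative Ricci curvature. Guo, Ouyang, and Xie \cite{GOX} treated $(\partial_t-\Delta)^s$ in Euclidean space. Our first theorem reaches the stationary degree $D$ using only the volume of balls about one point. Solutions are defined in Section~\ref{sec:conv}; for $s=1$ they are the classical ones.

\begin{maintheorem}\label{thm:manifold}
Let $M$ be a complete connected Riemannian manifold without boundary, let $A=-\Delta$, and let $V(R)$ be the volume of the ball of radius $R$ about a fixed point. Let $0<s\le1$ and $q>1$. If
\begin{equation}\label{eq:volume}
 V(R)=o\bigl(R^{D}\,\Theta_s(R)^{1/(q-1)}\bigr)\qquad(R\to\infty),
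\end{equation}
then every bounded nonnegative solution of \eqref{eq:main} on $M\times\R$ is zero.
\end{maintheorem}

On graphs the Euclidean theorem has no direct counterpart. Garay and Novoa \cite{GN} found positive stationary solutions on $\mathbb Z^d$ below the Sobolev exponent. The volume criterion, however, remains valid, and the solution need not be assumed bounded.

\begin{maintheorem}\label{thm:graph}
Let $X$ be an infinite connected locally finite graph with symmetric edge weights $c_{xy}>0$. Put
\[
 \mu(x)=\sum_yc_{xy},\qquad Pv(x)=\frac1{\mu(x)}\sum_yc_{xy}v(y),\qquad A=I-P,
\]
and let $V(R)$ be the $\mu$-measure of the combinatorial ball of radius $R$ about a fixed vertex. Let $0<s\le1$ and $q>1$. If \eqref{eq:volume} holds, then every nonnegative solution of \eqref{eq:main} on $X\times\R$ is zero.
\end{maintheorem}

For $V(R)\le CR^d$ with $d>2s$, these theorems cover $1<q\le d/(d-2s)$, whereas the Fujita range is $q\le1+2s/d$. They imply that all bounded global solutions tend to zero, with no decay assumption on the initial data (Corollary~\ref{cor:decay}).

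One might expect that \eqref{eq:elliptic} is the true condition and that the iterated logarithm comes from the proof. This is not the case.

\begin{maintheorem}\label{thm:sharp}
\textup{(i)} For every $1<q<3$ there is a complete three-dimensional Riemannian manifold with
\[
 V(R)=O\bigl(R^{2q/(q-1)}(\log\log R)^{1/(q-1)}\bigr)
\]
on which $\partial_tu-\Delta u=u^q$ has a bounded positive eternal solution.

\textup{(ii)} For all $0<s\le1$, $q>1$, and $b>1/(q-1)$, there is a weighted graph with $V(R)=O(R^D(\log R)^b)$ on which \eqref{eq:main} has a positive stationary solution.
\end{maintheorem}

By \cite{GS}, the manifold in (i) has no positive stationary supersolution. Thus the elliptic Liouville property, even for supersolutions, does not imply the parabolic one. Part (ii) shows that the degree $D$ in Theorem~\ref{thm:graph} is always optimal, and that the power of the logarithm is optimal for $s<1$. We do not decide whether $o$ can be replaced by $O$ when $s<1$, or whether the iterated logarithm is exact on graphs or for $q\ge3$.

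The proof plays an energy estimate against a potential estimate. A nonstationary solution dissipates energy, and this energy must be present at all earlier times. We show that, for arbitrarily large $R$, a fixed amount of it stays for a time $R^{2s}$ in a ball of radius $r$ with $\log(R/r)\ge c\,\Theta_s(R)$. During that time it acts as a steady source. Each dyadic scale between $r$ and $R$ then contributes to the $L^q$ norm of its potential, and the sum is too large under \eqref{eq:volume}. The solution in Theorem~\ref{thm:sharp}(i) is a soliton at distance about $\sqrt{|t|}/\log|t|$ from the origin, which saturates both estimates.

The combination of $L^q$ bounds with energy dissipation goes back to \cite{Q16}; see also the local energy estimates in \cite{GaSl,GOX,SW}. The potential estimate is a resolvent version of the two Green bounds in \cite{Cheng}. The new steps are the confinement of the energy (Proposition~\ref{prop:confine}) and the construction of the examples.

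\section{Conventions and two upper bounds}\label{sec:conv}
In Sections~\ref{sec:conv}--\ref{sec:end}, $X$ is the manifold or the graph, $\mu$ is its measure, $|x|$ is the distance to the fixed center, and $B_R=\{|x|\le R\}$. We omit $d\mu$ and $dt$ from integrals when no confusion arises. We assume \eqref{eq:volume}, but until Section~\ref{sec:end} the estimates use only its consequence
\begin{equation}\label{eq:weakvol}
 V(R)\le CR^D(\log R)^{1/(q-1)}\qquad(R\ge2).
\end{equation}

The heat semigroup $T_\sigma=e^{-\sigma A}$ preserves constants; on a manifold this follows from \eqref{eq:weakvol} \cite{Gr}. Write $\pi_\sigma(dx,dy)=\mu(dx)T_\sigma(x,dy)$, a symmetric measure. We use Davies' weighted estimate \cite{Da1,Da2}: if $\psi$ is $\alpha$-Lipschitz, with $\alpha\le1$ in the graph case, then
\begin{equation}\label{eq:davies}
 \norm{e^\psi T_\sigma v}_2\le e^{\alpha^2\sigma}\norm{e^\psi v}_2\qquad(v\ge0).
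\end{equation}
Put $L=A^s$ and $S_t=e^{-tL}$. Then $S_t=\int T_\sigma\,\nu_t(d\sigma)$, where the probability measure $\nu_t$ is the dilation of $\nu_1$ by $t^{1/s}$. For $s=1$ it is the point mass at $t$. For $s<1$ it is the one-sided stable law, which satisfies
\begin{equation}\label{eq:stable}
 \nu_t(d\sigma)\le C_st\,\sigma^{-1-s}d\sigma,\qquad \norm{\partial_t\nu_t}_{\mathrm{TV}}\le C_s/t .
\end{equation}

\begin{definition}
A bounded solution of \eqref{eq:main} on a time interval $I$ is a bounded measurable function $u:X\times I\to[0,\infty)$ such that
\begin{equation}\label{eq:duhamel}
 u(t+\tau)=S_\tau u(t)+\int_0^\tau S_{\tau-h}\bigl(u(t+h)^q\bigr)\,dh\qquad(t,t+\tau\in I,\ \tau>0).
\end{equation}
\end{definition}

On a graph, $L=I-K$ for a Markov kernel $K$. In Theorem~\ref{thm:graph} a solution means a nonnegative function, $C^1$ in time, which has $Ku<\infty$ and satisfies \eqref{eq:main} at each vertex. Since $\partial_tu\ge u^q-u$, such a function can exist for all later times only if $u\le1$. It then satisfies \eqref{eq:duhamel}, because $L$ is bounded on $\ell^\infty$.

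On a manifold with $s=1$, stochastic completeness shows that \eqref{eq:duhamel} describes exactly the bounded nonnegative classical solutions. A nonzero bounded eternal solution is positive, and hence smooth.

For $s<1$, the second bound in \eqref{eq:stable} says that $S_t$ is analytic on $L^\infty$. By the usual estimates for analytic semigroups \cite[Chapter 4]{Lu}, a bounded solution is H\"older continuous, and then $C^1$, as a map from the interior of $I$ to $L^\infty$. Hence \eqref{eq:duhamel} gives
\begin{equation}\label{eq:yosida}
 h^{-1}(I-S_h)u\longrightarrow u^q-\partial_tu\qquad(h\downarrow0),
\end{equation}
boundedly and locally in measure, on compact interior time intervals.

We record a consequence of the main theorems before turning to their proof.

\begin{corollary}\label{cor:decay}
Under \eqref{eq:volume}, every bounded solution on $[0,\infty)$ tends to zero locally uniformly as $t\to\infty$. On a Cayley graph with unit weights, $V(R)\le CR^d$, and $d(q-1)\le2sq$, one has $\norm{u(t)}_\infty\to0$ uniformly over all nonnegative global solutions.
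\end{corollary}
\begin{proof}
Let $u_j$ be uniformly bounded global solutions and let $t_j\to\infty$. The functions $u_j(\cdot,t_j+\cdot)$ are locally equicontinuous. Indeed, $u_j(t)=S_\tau u_j(t-\tau)+O(\tau)$, and bounded solutions of the linear heat equation are locally equicontinuous at positive times. Every limit satisfies \eqref{eq:duhamel} on $\R$ and is therefore zero. On a Cayley graph we may also translate in space, and all global solutions are bounded by one.
\end{proof}

The first upper bound controls the mass of a solution up to logarithms. Put $\gamma=s\min\{1,1/(q-1)\}$.

\begin{lemma}\label{lem:mass}
Let $u$ be a bounded eternal solution. There is a constant $C$ such that, for all $R\ge3$ and all bounded intervals $I$,
\[
 \int_I\int_{B_R}u^q\le C(|I|+R^{2s})(\log R)^C,\qquad
 \int_I\int_{B_R}u^2\le C(|I|+R^{2s})R^{2s-\gamma}.
\]
\end{lemma}
\begin{proof}
We begin with Weissler's argument \cite{We}. By \eqref{eq:duhamel} and Jensen's inequality, $m(h)=S_{\tau-h}u(t+h)(x)$ satisfies $m'\ge m^q$ on $[0,\tau]$. Thus $S_\tau u(t)\le((q-1)\tau)^{-1/(q-1)}$ for every $t$. With $\tau=R^{2s}$ it follows that
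\begin{equation}\label{eq:weissler}
 \int_0^\tau S_{2\tau-h}\bigl(u(t+h)^q\bigr)\,dh\le S_\tau u(t+\tau)\le CR^{2s-D}.
\end{equation}
Choose $C_1$ so that $\nu_h([0,C_1R^2])\ge1/2$ for $h\le2\tau$. For $\sigma\le C_1R^2$, \eqref{eq:davies} with $\psi=|x|/R$ gives
\[
 \pi_\sigma\bigl(B_R\times(B_{(j+1)R}\setminus B_{jR})\bigr)\le Ce^{-j}V((j+1)R).
\]
Hence $\pi_\sigma(B_R\times B_{R'}^c)\le1$ for $R'=C_2R\log R$ with $C_2$ large. For bounded $v\ge0$ and $h\le2\tau$ we obtain
\[
 \int_{B_{R'}}S_hv\ge\frac12\Bigl(\int_{B_R}v-\norm v_\infty\Bigr).
\]
Integrating \eqref{eq:weissler} over $B_{R'}$ proves the first estimate for $|I|=\tau$, and so for every $I$. The second follows from the boundedness of $u$ if $q\le2$. If $q>2$, use H\"older's inequality and $D(1-2/q)=2s-2s/(q-1)$.
\end{proof}

The second upper bound is the nonlinear Green estimate of \cite[Section 2]{Cheng}, with a resolvent in place of the killed Green operator. We include its short proof.

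\begin{lemma}\label{lem:green}
Let $\lambda>0$, $G=(L+\lambda)^{-1}$, and $p=q/(q-1)$. Suppose that $F\ge0$ is bounded and $(GF)^q\le F$. Then $f=F\one_{B_r}$ satisfies $\norm{Gf}_q^q\le p^q\int f$.
\end{lemma}
\begin{proof}
Put $P_t=e^{-\lambda t}S_t$. Take $0\le h\in L^1\cap L^\infty$ and $\phi=Gh$. By Jensen's inequality and convexity,
$\phi^p-P_\varepsilon(\phi^p)\le p\phi^{p-1}(\phi-P_\varepsilon\phi)$.
Integrate against $GF$ and use $(I-P_\varepsilon)G=\int_0^\varepsilon P_t\,dt$. After division by $\varepsilon$, strong continuity in $L^1$ gives
\[
 \int F\phi^p\le p\int(GF)\phi^{p-1}h\le p\Bigl(\int F\phi^p\Bigr)^{1/q}\norm h_p .
\]
Thus $\int hGf=\int f\phi\le(\int f)^{1/q}(\int F\phi^p)^{1/p}\le p(\int f)^{1/q}\norm h_p$, and duality finishes the proof.
\end{proof}

\section{A multiscale bound for persistent sources}\label{sec:multi}
Lemma~\ref{lem:mass} loses logarithms. The next estimate gains one when the time interval is long compared with the ball.

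\begin{proposition}\label{prop:multi}
Let $2\le r\le R/4$ and suppose that $V(\varrho)\le H\varrho^D\max\{1,\varrho/R\}$ for all $\varrho\ge r$. If $u$ is a bounded eternal solution and $|I|=R^{2s}$, then
\[
 \Bigl(\frac1{|I|}\int_I\int_{B_r}u^q\Bigr)^{q-1}\log\frac Rr\le C_{s,q}H^{q-1}.
\]
\end{proposition}

Constants in this section do not depend on the space or on $u$. For a $\mu$-symmetric kernel $J$ put
\[
 \Gamma(v,w)(x)=\frac12\int(v(x)-v(y))(w(x)-w(y))\,J(x,dy),\qquad\Gamma(v)=\Gamma(v,v).
\]
The Dirichlet form of $L$ is $\cE(v,w)=\int\Gamma(v,w)$. Here $J=c_s\int_0^\infty T_\sigma\,\sigma^{-1-s}d\sigma$ if $s<1$, and $J=P$ on a graph if $s=1$. On a manifold with $s=1$ we put $\Gamma(v,w)=\ip{\nabla v}{\nabla w}$ instead.

\subsection{Short and long jumps}
Volume growth gives no pointwise control of the fractional kernel, since the diffusion may leave some points very quickly. We isolate the exceptional jumps. Write $\delta_{xy}=\bigl||x|-|y|\bigr|$, and call a pair $(R,W)$ \emph{admissible} if $R\ge1$ and $V(\varrho)\le W(\varrho/R)^{D+1}$ for all $\varrho\ge R$.

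\begin{lemma}\label{lem:jumps}
Let $s<1$ and $J=\int T_\sigma\,n(d\sigma)$, where $0\le n(d\sigma)\le C_s\sigma^{-1-s}d\sigma$. Given $\ell,z\ge1$, there is a decomposition $J=J_1+J_2+J_3$ into nonnegative symmetric kernels such that $J_3=\int_{\sigma>\ell^2}T_\sigma\,n(d\sigma)$,
\begin{equation}\label{eq:J1}
 \int\delta_{xy}^2\,e^{2\delta_{xy}/(z\ell)}J_1(x,dy)\le Cz^2\ell^{2-2s}\qquad(x\in X),
\end{equation}
and, for every admissible $(R,W)$ with $R\ge\ell$,
\begin{equation}\label{eq:J2}
 \norm{J_2(\cdot,X)}_{L^k(B_R)}\le C\ell^{-2s}(We^{-z/2})^{1/k}\qquad(k=1,2).
\end{equation}
\end{lemma}
\begin{proof}
For $\sigma\le\ell^2$, assign to $J_1$ the part of $T_\sigma$ on which
\[
 \delta_{xy}\le\sqrt\sigma\,\bigl(z+4\log(\ell^2/\sigma)\bigr),
\]
and assign the rest to $J_2$. On a graph, assign all of $T_\sigma$ to $J_1$ when $\sigma<1$. The displayed threshold is at most $Cz\ell$. On a graph, the Poisson formula for $T_\sigma$ gives $\int\delta_{xy}^2e^{2\delta_{xy}}T_\sigma(x,dy)\le C\sigma$ for $\sigma<1$. Integration in $\sigma$ proves \eqref{eq:J1}.

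For the values of $\sigma$ that contribute to $J_2$, put $E_i=\{i\le|x|/\sqrt\sigma<i+1\}$. By \eqref{eq:davies} with $\psi=\pm|x|/\sqrt\sigma$,
\[
 \pi_\sigma\bigl((E_i\cap B_R)\times E_{i+j}\bigr)\le Ce^{-|j|}\mu(E_i)^{1/2}\mu(E_{i+j})^{1/2}.
\]
The sum over $i\le R/\sqrt\sigma$ is at most $Ce^{-|j|}V((|j|+2)R)$. Summing over $|j|>a-1$ gives
\[
 \pi_\sigma\{x\in B_R,\ \delta_{xy}>a\sqrt\sigma\}\le CWe^{-a/2}\qquad(a\ge1).
\]
The mass of $T_\sigma(x,\cdot)$ assigned to $J_2$ is at most one. Its $L^k(B_R)$ norm is therefore at most $(CWe^{-z/2}\sigma^2/\ell^4)^{1/k}$. Minkowski's inequality proves \eqref{eq:J2}, because $2/k>s$.
\end{proof}

\begin{lemma}\label{lem:cutoff}
Let $0<s\le1$, let $(R,W)$ be admissible, and put $\eta=\min\{1,(2-2|x|/R)_+\}$. For $0<\theta<1$ and every measurable set $E$,
\[
 \int_E\Gamma(\eta)\le C_\theta R^{-2s}W\min\{1,\mu(E)/W\}^\theta .
\]
\end{lemma}
\begin{proof}
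Suppose $s<1$ and apply Lemma~\ref{lem:jumps} with $\ell=R$. The kernels $J_1$ and $J_3$ contribute at most $Cz^2R^{-2s}$ to $\Gamma(\eta)$ at each point. Since $\eta$ vanishes off $B_R$, symmetry bounds the integral of each contribution over $X$ by twice its integral over $B_R$. Hence
\[
 \int_E\Gamma(\eta)\le CR^{-2s}\bigl(z^2\min\{\mu(E),W\}+We^{-z/2}\bigr).
\]
Take $z=1+2\log_+(W/\mu(E))$. For $s=1$ it suffices to note that $\Gamma(\eta)\le4R^{-2}$ and $\int\Gamma(\eta)\le8R^{-2}W$.
\end{proof}

\subsection{Level sets and summation over scales}
\begin{proof}[Proof of Proposition~\ref{prop:multi}]
We may assume $I=[0,R^{2s}]$. Put $\lambda=R^{-2s}$, $G=(L+\lambda)^{-1}$, and $F=\lambda\int_0^\infty e^{-\lambda t}u(t)^q\,dt$. The Laplace transform of \eqref{eq:duhamel} and Jensen's inequality give
\[
 GF\le\lambda\int_0^\infty e^{-\lambda t}u(t)\,dt\le F^{1/q}.
\]
Let $f=F\one_{B_r}$, $m=\int f$, and $g=Gf$. The average in the statement is at most $em$, and we may assume $m>0$. For $j\in\mathbb Z$ define
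\[
 g_j=\min\{(g-2^j)_+,2^j\},\qquad x_j=\frac{2^{jq}\mu\{g>2^j\}}{m^qH^{1-q}}.
\]
Then $g=\sum_jg_j$ and $\cE(g_j,g_j)\le\cE(g,g_j)\le\int fg_j\le2^jm$. By Lemma~\ref{lem:green},
\begin{equation}\label{eq:sumx}
 \sum_jx_j\le C(H/m)^{q-1}.
\end{equation}

Fix $\theta\in(1/q,1)$ and $\varepsilon\in(0,1)$ with $\theta(q-\varepsilon)>1$. Consider a scale $\varrho=2^ir\le R$ with $i\ge1$. The pair $(\varrho,W)$ with $W=H\varrho^D$ is admissible; let $\eta$ be its cutoff. Put $y_j=2^jW/(m\varrho^{2s})$. Since $D(q-1)=2sq$, we have $\mu\{g>2^j\}/W=x_jy_j^{-q}$. Set
\[
 b_j=y_j\min\{1,x_jy_j^{-q}\}^\theta .
\]
The function $g_j$ vanishes off $\{g>2^j\}$. Cauchy--Schwarz and Lemma~\ref{lem:cutoff} therefore give
\[
 |\cE(g_j,\eta)|\le(2^jm)^{1/2}\Bigl(2\int_{\{g>2^j\}}\Gamma(\eta)\Bigr)^{1/2}\le Cmb_j^{1/2},
 \qquad \lambda\int g_j\eta\le mb_j .
\]
As $\eta=1$ on $B_r$, we have $m=\cE(g,\eta)+\lambda\int g\eta$. Hence $\sum_jb_j^{1/2}\ge c$.

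Let $\kappa=\sup_jx_j\min\{y_j,y_j^{-1}\}^\varepsilon$. Then
\[
 b_j\le\kappa^\theta y_j^{1-\theta(q-\varepsilon)}\quad(y_j\ge1),\qquad
 b_j\le\kappa^{1/(2q)}y_j^{(q-\varepsilon)/(2q)}\quad(y_j<1).
\]
Both bounds decay geometrically in $j$, so $\kappa\ge c$. In particular,
\[
 \sum_jx_j\min\{y_j,y_j^{-1}\}^\varepsilon\ge c .
\]
The numbers $x_j$ do not depend on $i$, while $y_j$ is multiplied by $2^{D-2s}>1$ when $i$ increases by one. Summation over $i$ gives $\log(R/r)\le C\sum_jx_j$, and \eqref{eq:sumx} completes the proof.
\end{proof}

\section{Confinement of the energy}\label{sec:confine}
We now produce the source to which Proposition~\ref{prop:multi} will be applied.

\begin{proposition}\label{prop:confine}
Let $u$ be a nonzero bounded eternal solution. There is $c>0$ such that, for arbitrarily large $R$, one can find $r\ge2$ and an interval $I$ of length $R^{2s}$ with
\[
 \frac1{|I|}\int_I\int_{B_r}u^q\ge c,\qquad \log\frac Rr\ge c\,\Theta_s(R).
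\]
\end{proposition}

If $u$ is stationary, a fixed $r$ works. We therefore assume $u_t\not\equiv0$. Since $u$ is bounded, it suffices to prove the first inequality with $u^{q+1}$ in place of $u^q$. Constants may now depend on $u$ and $X$.

\subsection{Two weighted identities}
Suppose that $u_t+L'u=u^q+e$. Here $L'$ is either $A$ or an operator $L'v(x)=\int(v(x)-v(y))J(x,dy)$ with a symmetric kernel of bounded total mass. If $\Gamma$ belongs to $L'$, then
\[
 \int\rho vL'u=\int\rho\,\Gamma(u,v)+\int v\,\Gamma(u,\rho).
\]
For a positive weight $\rho(x,t)$ put
\[
 E(t)=\int\rho\Bigl(\frac12\Gamma(u)-\frac{u^{q+1}}{q+1}\Bigr).
\]
Take $v=u_t$ and use $\Gamma(u,\rho)^2\le\Gamma(u)\Gamma(\rho)$ with Young's inequality. Then take $v=u$. This gives
\begin{gather}
 E'\le-\frac12\int\rho u_t^2+\int\rho e^2+\int\frac{\Gamma(\rho)}\rho\Gamma(u)
 +\int\rho_t\Bigl(\frac12\Gamma(u)-\frac{u^{q+1}}{q+1}\Bigr),\label{eq:energy}\\
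 \frac12\frac d{dt}\int\rho u^2=\int\rho\bigl(u^{q+1}-\Gamma(u)+ue\bigr)-\int u\,\Gamma(u,\rho)+\frac12\int\rho_tu^2.\label{eq:virial}
\end{gather}
Our weights decay at least like $|x|^{-2D-4}$. When $L'$ is bounded, all these integrals converge. For the Laplacian of a manifold, \eqref{eq:virial} with a squared cutoff gives $\int_I\int_{B_R}|\nabla u|^2\le C_IV(2R)$. We may thus multiply the weights by squared cutoffs and pass to the limit. Both formulas then hold in the sense of distributions in $t$.

\subsection{The Laplacian}
\begin{proof}[Proof of Proposition~\ref{prop:confine} for $s=1$]
Here $L'=A$ and $e=0$. Let $T$ be large, $\tau=T-t\ge T/4$, and $N=D+2$. For a small $\varepsilon>0$ set
\[
 z=\frac{\varepsilon(1+|x|)^2}\tau,\qquad\rho=(1+z)^{-N},\qquad\psi=\frac z{1+z}\,\rho .
\]
With constants independent of $\varepsilon$ and $T$,
\[
 \rho_t=-\frac N\tau\psi,\qquad|\psi_t|\le\frac C\tau\rho,\qquad\Gamma(\rho)+\Gamma(\psi)\le\frac{C\varepsilon}\tau\rho\psi .
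\]
On a graph the last bound holds because $1+|x|$ changes by a factor at most two along an edge. It follows that
\begin{equation}\label{eq:cross}
 u|\Gamma(u,\rho)|+u|\Gamma(u,\psi)|\le\varepsilon\psi\,\Gamma(u)+C\tau^{-1}\rho u^2 .
\end{equation}

\step{A monotone quantity.}
Fix $b$ with $1/(q+1)<b<1/2$ and put $\widetilde E=E-\frac{bN}{2\tau}\int\psi u^2$. Use \eqref{eq:energy} with the weight $\rho$ and \eqref{eq:virial} with the weight $\psi$. Since $\partial_\tau=-\partial_t$, we get
\[
 \partial_\tau\widetilde E\ge\frac12\int\rho u_t^2
 +\frac N\tau\int\psi\Bigl[\Bigl(\frac12-b-C\varepsilon\Bigr)\Gamma(u)+\Bigl(b-\frac1{q+1}\Bigr)u^{q+1}\Bigr]
 -\frac{C_0}{\tau^2}\int\rho u^2 .
\]
Fix $\varepsilon$ so small that $\frac12-b-C\varepsilon>0$ and $2(1+\varepsilon)<q+1$. Lemma~\ref{lem:mass}, summed over dyadic annuli, gives
\begin{equation}\label{eq:weighted-mass}
 \int_a^{2a}\!\int\rho u^2\,d\tau\le Ca^{2-\gamma/2},\qquad
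 \int_a^{2a}\!\int\rho u^{q+1}\,d\tau\le Ca(\log a)^C\qquad(a\ge T/4),
\end{equation}
uniformly in $T$. Define
\[
 \mathcal F(\tau)=\widetilde E-C_0\int_\tau^\infty\Bigl(\int\rho u^2\Bigr)\frac{d\tau'}{\tau'^2}
 =\widetilde E+O(\tau^{-\gamma/2}).
\]
Then
\begin{equation}\label{eq:monotone}
 \partial_\tau\mathcal F\ge\frac12\int\rho u_t^2+\frac c\tau\int\psi u^{q+1}.
\end{equation}

\step{Its size.}
Fix $0\le\chi\in C_c^1(1,2)$ of integral one. For $k\ge0$ put $\tau_k=2^kT/4$, and let $\langle\cdot\rangle_k$ denote the average against $\tau_k^{-1}\chi(\tau/\tau_k)\,d\tau$. Write
\[
 F_k=\langle\mathcal F\rangle_k,\qquad M_k=\Bigl\langle\int\rho u^{q+1}\Bigr\rangle_k,\qquad N_k=\Bigl\langle\int\rho\,\Gamma(u)\Bigr\rangle_k .
\]
Averaging \eqref{eq:virial} and using \eqref{eq:cross} and \eqref{eq:weighted-mass} gives $|N_k-M_k|\le\varepsilon N_k+C\tau_k^{-\gamma/2}$. Hence
\[
 cM_k-C\tau_k^{-\gamma/2}\le F_k\le CM_k+C\tau_k^{-\gamma/2}.
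\]
In particular $F_0\ge-CT^{-\gamma/2}$. By \eqref{eq:monotone},
\[
 F_3\ge\frac12\int_{-T}^{T/2}\!\int\rho u_t^2\,dt-CT^{-\gamma/2}.
\]
Since $\rho\to1$ locally uniformly as $T\to\infty$, we can fix $T$ with $F_3>0$. The sequence $F_k$ is nondecreasing. For large $k$ it is comparable to $M_k$, so $F_k\le Ck^C$ by \eqref{eq:weighted-mass}.

\step{Choice of scales.}
A positive sequence of polynomial growth satisfies $F_{k+1}\le(1+k^{-1/2})F_{k-1}$ for infinitely many $k$. For these $k$, \eqref{eq:monotone} yields
\[
 \Bigl\langle\int\psi u^{q+1}\Bigr\rangle_k\le C(F_{k+1}-F_{k-1})\le Ck^{-1/2}M_k .
\]
Take $R=\sqrt{\tau_k}$ and $r=Rk^{-1/8}$. Outside $B_r$ we have $\psi\ge ck^{-1/4}\rho$ for $\tau_k\le\tau\le2\tau_k$. The complement of $B_r$ thus contributes at most $Ck^{-1/4}M_k$ to $M_k$. Since $M_k\ge cF_3$, the interval $I=[T-2\tau_k,T-\tau_k]$ has the required property. Finally, $\log(R/r)=\frac18\log k\ge c\log\log R$.
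\end{proof}

\subsection{Fractional powers}
For $s<1$ there is more room. Long jumps carry almost no energy, and short jumps move it only diffusively.

\begin{proof}[Proof of Proposition~\ref{prop:confine} for $s<1$]
Let $R$ be large, $\tau=R^{2s}$, and $\delta=\gamma/(8s)$. Put
\[
 \ell=R^{1-\delta},\qquad z=(2D+10)\log R,\qquad r_0=R^{1-\delta(1-s)/2},\qquad\rho=e^{-|x|/r_0}.
\]
Let $\norm\cdot_*$ be the norm of $L^2(X\times[-3\tau,3\tau],\rho\,d\mu\,dt)$. By \eqref{eq:yosida}, choose $h>0$ so that $L_h=h^{-1}(I-S_h)$ satisfies
\[
 \norm{u_t+L_hu-u^q}_*\le R^{-1}.
\]
By \eqref{eq:stable}, Lemma~\ref{lem:jumps} applies to $n=\nu_h/h$ with constants independent of $h$. It splits $L_h$ into bounded operators $L_1+L_2+L_3$. We take $L'=L_1$, and $\Gamma$ now refers to this operator.

\step{The error terms.}
We have $|L_2u|\le\norm u_\infty J_2(\cdot,X)$. Apply \eqref{eq:J2} to the admissible pairs $(2^jR,C(2^jR)^{D+1})$ and sum over $j\ge0$. This gives
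\[
 \norm{L_2u}_*^2\le C\tau R^{D+1}e^{-z/2}\le CR^{-2}.
\]
Next put $R_\sigma=R+\sqrt\sigma$. Since $\rho\le e^{-|x|/R_\sigma}$, \eqref{eq:davies} and Lemma~\ref{lem:mass} give
\[
 \norm{T_\sigma u}_*^2\le C\int_{-3\tau}^{3\tau}\int e^{-|x|/R_\sigma}u^2\le CR_\sigma^{4s-\gamma}\qquad(\sigma\ge0).
\]
Therefore $\norm u_*^2\le C\tau^2R^{-\gamma}$ and
\[
 \norm{L_3u}_*\le C\int_{\ell^2}^\infty R_\sigma^{2s-\gamma/2}\frac{d\sigma}{\sigma^{1+s}}\le C\ell^{-2s}R^{2s-\gamma/2}=CR^{-\gamma/4}.
\]
Finally $z\ell\le r_0$, so \eqref{eq:J1} gives
\[
 \Gamma(\rho)\le Cz^2\ell^{2-2s}r_0^{-2}\rho^2=Cz^2R^{-\delta(1-s)}\tau^{-1}\rho^2 .
\]
Thus there is $\alpha>0$ such that, for all large $R$, the error $e=u_t+L_1u-u^q$ and the weight satisfy
\begin{equation}\label{eq:small}
 \norm e_*^2\le R^{-\alpha},\qquad\Gamma(\rho)\le R^{-\alpha}\tau^{-1}\rho^2 .
\end{equation}

\step{Energy balance.}
Fix $0\le\chi\in C_c^1(-3,3)$ and integrate \eqref{eq:virial} against $\tau^{-1}\chi(t/\tau)$. We have
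\[
 |ue|\le\tau^{-1}u^2+\tau e^2,\qquad u|\Gamma(u,\rho)|\le\rho\bigl(R^{-\alpha}\Gamma(u)+\tau^{-1}u^2\bigr).
\]
By Lemma~\ref{lem:mass}, the time average of $\int\rho u^{q+1}$ is $O((\log R)^C)$. Hence, as $R\to\infty$,
\begin{equation}\label{eq:equi}
 \frac1\tau\iint\chi(t/\tau)\rho\,\Gamma(u)=\frac1\tau\iint\chi(t/\tau)\rho u^{q+1}+o(1)=O((\log R)^C).
\end{equation}
Use this with $\chi=1$ on $[-2,2]$. Then \eqref{eq:energy} and \eqref{eq:small} give, uniformly for $t_1\in[-2\tau,-\tau]$ and $t_2\in[\tau,2\tau]$,
\[
 E(t_1)\ge E(t_2)+\frac12\int_{-\tau}^\tau\int\rho u_t^2-o(1).
\]
The double integral is bounded below by a positive constant for large $R$. Average in $t_1$ and $t_2$ against rescaled smooth probability densities. By \eqref{eq:equi}, each average of $E$ equals that of $(\frac12-\frac1{q+1})\int\rho u^{q+1}$ up to $o(1)$. Consequently
\[
 \frac1\tau\int_{-2\tau}^{-\tau}\int\rho u^{q+1}\ge c .
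\]
Take $r=R^{1-\delta(1-s)/4}$. By \eqref{eq:weakvol}, the integral of $\rho$ outside $B_r$ tends to zero. Since $\log(R/r)$ is a fixed positive multiple of $\log R$, the proof is complete.
\end{proof}

\section{Completion of the nonexistence proofs}\label{sec:end}
\begin{proof}[Proof of Theorems~\ref{thm:manifold} and~\ref{thm:graph}]
Suppose that $u$ is a nonzero eternal solution as in either theorem. In both cases it is bounded. Put
\[
 H(R)=\sup_{\varrho\ge2}\frac{V(\varrho)}{\varrho^D\max\{1,\varrho/R\}}.
\]
For large $R$ and $\varrho\ge R$ we have $\Theta_s(\varrho)\le C\Theta_s(R)(\varrho/R)^{q-1}$. Thus \eqref{eq:volume} gives $H(R)^{q-1}=o(\Theta_s(R))$. On the other hand, Propositions~\ref{prop:multi} and~\ref{prop:confine} give $\Theta_s(R)\le CH(R)^{q-1}$ for arbitrarily large $R$. This is a contradiction.
\end{proof}

\section{Sharpness}\label{sec:sharp}
The manifold in Theorem~\ref{thm:sharp}(i) consists of a light channel, which carries a soliton, and a heavy layer, which absorbs the heat that the soliton emits. A slowly varying weight pushes the soliton along the channel. We join the two parts by the inner--outer gluing scheme, as in \cite{CDM}. The notation of this section is independent of Sections~\ref{sec:multi} and~\ref{sec:confine}.

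\subsection{A soliton and the ambient manifold}
Let $1<q<3$ and $k=2/(q-1)>1$. On the $(x,y)$-plane put $Y=\sech y$, $z=\tanh y$, and
\[
 \Delta_0=\mathcal D+Y^2\partial_x^2,\qquad\mathcal D=\partial_y^2+kz\,\partial_y .
\]
The operator $\Delta_0$ is the Laplacian of the hyperbolic metric $dy^2+Y^{-2}dx^2$ plus a bounded drift. It is self-adjoint on $L^2(Y^{-k}dx\,dy)$, whose inner product and norm we write as $\ip\cdot\cdot$ and $\norm\cdot$. Direct differentiation gives
\begin{equation}\label{eq:DY}
 -\mathcal DY^\alpha=\alpha\bigl((k-\alpha)z^2+Y^2\bigr)Y^\alpha .
\end{equation}
The function $\varphi(x)=(k+1)^{k/2}\sech^k(x/\sqrt k)$ solves $\varphi''=k\varphi-\varphi^q$. Since $kq=k+2$, the function $Q=Y^k\varphi(x)$ solves $\Delta_0Q+Q^q=0$. Put $Z=\partial_xQ$ and $H=\Delta_0+qQ^{q-1}$. A subscript $\xi$ denotes translation by $\xi$ in $x$.

Fix $0<\delta<1/2$ with
\begin{equation}\label{eq:delta}
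 (k-\delta)\min\{1,q-1\}>1 .
\end{equation}
Further constants will be chosen in the order $\nu,C_*,K,\varepsilon_0,K_0,\Lambda$. The constants $c,C$ do not depend on $\Lambda$, and $o(1)$ refers to $\Lambda\to\infty$, uniformly in space and time.

Let $\varrho(x)=\Lambda\varrho_1(x/\Lambda)$, where $\varrho_1$ is smooth, even, and convex, equals $1$ on $[-\frac12,\frac12]$, and equals $|x|$ for $|x|\ge2$. Define
\begin{gather*}
 b(x)=\frac1{\varrho\log^2\varrho},\qquad w(x)=\exp\int_0^xb=1+o(1),\\
 W(\varrho)=K_0\varrho^{k+1}(\log\log\varrho)^{k/2},\qquad
 G(\varrho)=\varepsilon_0\varrho^{-k}(\log\log\varrho)^{-k/2}.
\end{gather*}
On the cylinder $\Sigma=\R\times(\R/4\mathbb Z)$, with coordinates $x$ and $z\in[-2,2]$, we shall choose smooth positive functions $a\le1$, $\omega$, and $\beta$, all even in $z$. Give $M=\Sigma\times S^1$ the metric
\[
 a^{-1}dx^2+\frac\omega\beta\,dz^2+a\omega\beta\,d\vartheta^2 .
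\]
Its volume density is $\omega$. On functions independent of $\vartheta$, its Laplacian is
\[
 \Delta=\omega^{-1}\bigl[\partial_x(\omega a\,\partial_x)+\partial_z(\beta\,\partial_z)\bigr].
\]

Put $\sigma=\varrho^2(1-z^2)$. The light channel is $\mathcal L=\{\sigma\ge1\}$, which we identify with a part of the plane through $z=\tanh y$. The heavy layer is $\mathcal H=\{\sigma\le0\}$. Set
\[
 (a,\omega)=(Y^2,wY^{-k-2})\ \text{ on }\mathcal L,\qquad(a,\omega)=(1,W(\varrho))\ \text{ on }\mathcal H .
\]
Fix a smooth nondecreasing function $\chi_0$, equal to zero on $(-\infty,\frac14]$ and to one on $[\frac34,\infty)$. Between $\mathcal L$ and $\mathcal H$, interpolate $\log a$ and $\log\omega$ by means of $\chi_0(\sigma)$. This region has $z$-width $O(\varrho^{-2})$, and $\omega\le C\varrho^{k+2}$ on it. Everywhere,
\begin{equation}\label{eq:drift}
 |\partial_x\log(\omega a)|\le C\varrho^{-1}\log\varrho .
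\end{equation}

We define $\beta$ by prescribing a solution of a Poisson equation in $z$. Fix smooth nonnegative functions $\chi_1,\chi_2$ that equal $\sigma^{\delta/2}$ for $\sigma\ge1$. Require that $\chi_1=0$ for $\sigma\le0$, that $\chi_1'>0$ for $\sigma>0$, and that $\chi_2>0$ exactly for $\sigma>-1$. Fix also an even smooth $\chi_3\ge0$ on $\R/4\mathbb Z$, supported in $|z|\ge\frac32$, with $\chi_3(2)=1$. Put
\begin{align*}
 \zeta&=\chi_1(\sigma)+\varrho^{-2}(1-\chi_0(\sigma))\bigl(1+\cos(\pi z/2)\bigr),\\
 h&=\delta\bigl((k-\delta)z^2+1-z^2\bigr)\chi_2(\sigma)-\kappa(x)\chi_3(z),
\end{align*}
where $\kappa$ is determined by $\int\omega h\,dz=0$. The first term of $h$ contributes $O(\varrho^k)$ to this integral, so $0<\kappa\le C\varrho^k/W(\varrho)$. For large $\Lambda$, both $-\zeta_z$ and $\int_0^z\omega h$ are positive for $0<z<2$ and have simple zeros at $z=0$ and $z=2$. Hence $\beta=-\zeta_z^{-1}\int_0^z\omega h$ is smooth and positive, and
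\begin{equation}\label{eq:zeta}
 -\omega^{-1}\partial_z(\beta\zeta_z)=h\ge
 \begin{cases}c\max\{1,\zeta\}&\text{off }\mathcal H,\\-C\varrho^k/W(\varrho)&\text{on }\mathcal H.\end{cases}
\end{equation}
On $\mathcal L$ we have $\zeta=(\varrho Y)^\delta$. By \eqref{eq:DY}, this forces $\beta=wY^{2-k}$ there, that is,
\begin{equation}\label{eq:light}
 \Delta=\Delta_0+Y^2b(x)\,\partial_x\qquad\text{on }\mathcal L .
\end{equation}
The function $x$ is proper and $1$-Lipschitz on $M$, and $\int\omega\,dz\le CW(\varrho)$. Thus $M$ is complete and $V(R)=O(R^{k+2}(\log\log R)^{k/2})$, as required.

A \emph{path} will mean a solution of
\[
 \dot\xi=-p(t)\,b(\xi),\qquad\xi(0)=0,
\]
where $p:\R\to[p_0/2,2p_0]$ is measurable and $p_0=\norm{YZ}^2/\norm Z^2$. For a path put
\[
 r(t)=\varrho(\xi(t)),\qquad E=\sech^2\bigl(\nu(x-\xi(t))\bigr),\qquad\Psi=Y^{k-\delta}E^2 .
\]
Then $r\ge\Lambda$ and
\begin{equation}\label{eq:path}
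 |\dot r|\le|\dot\xi|\le\frac C{r\log^2r},\qquad|t|\le Cr^2\log^2r .
\end{equation}

\subsection{The linearized equation}
\begin{lemma}\label{lem:inner}
Let $\nu$ be small and $\Lambda$ large. For every path and every measurable $f$ on $\R^2\times\R$ with $|f|\le\Psi/r$, the equation
\begin{equation}\label{eq:inner}
 \phi_t-H_\xi\phi+\ip\phi{Z_\xi}Z_\xi=f
\end{equation}
has a unique solution with $\sup_t\norm{\phi(t)}<\infty$. It satisfies $|\phi|+|\nabla\phi|\le C\Psi/r$, where $C$ depends only on $k,\delta,\nu$ and the gradient is hyperbolic.
\end{lemma}
\begin{proof}
\step{Nondegeneracy.}
For small $\nu$, \eqref{eq:DY} gives $-\Delta_0\Psi\ge c_0\Psi$ with $c_0>0$. Hence $-\Delta_0\ge c_0$. Since $Q^{q-1}$ tends to zero at infinity, zero is not in the essential spectrum of $H$.

Let $P_j$ be the orthogonal polynomials for $(1-z^2)^{k/2}dz$ on $(-1,1)$. The functions $e_j=Y^kP_j(z)$ form an orthogonal basis of $L^2(Y^{2-k}dy)$. The Gegenbauer equation reads $-\mathcal De_j=(j+1)(j+k)Y^2e_j$. If $H\phi=0$, the coefficients $\phi_j\in L^2(\R)$ of $\phi$ in this basis therefore solve
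\[
 -\phi_j''-q\varphi^{q-1}\phi_j=-(j+1)(j+k)\phi_j .
\]
The operator on the left has the positive eigenfunction $\sech^{k+1}(x/\sqrt k)$, so its lowest eigenvalue is $-(k+1)^2/k$. For $j\ge1$ we have $(j+1)(j+k)\ge2(k+1)>(k+1)^2/k$, and thus $\phi_j=0$. For $j=0$ the only $L^2$ solutions are multiples of $\varphi'$. Hence $\ker H=\R Z$, and the self-adjoint operator $\mathsf H_\xi=H_\xi-\ip\cdot{Z_\xi}Z_\xi$ is invertible.

\step{Solvability.}
For constant $\xi$, the spectral theorem gives a Green function $\mathsf K_\xi(t)$ of $\partial_t-\mathsf H_\xi$ on $\R$ with norm at most $e^{-c|t|}$. Moreover, $\mathsf H_\xi-\mathsf H_{\xi'}$ is bounded with norm at most $C|\xi-\xi'|$. For a path, consider
\[
 f\longmapsto\int_\R\mathsf K_{\xi(t')}(t-t')f(t')\,dt' .
\]
Since $r(t)\le(1+|t-t'|)r(t')$, this map is bounded for the norm $\sup_tr(t)\norm{f(t)}$. It is a right inverse of $\partial_t-\mathsf H_{\xi(t)}$ up to an error of norm $C\sup|\dot\xi|=o(1)$. As $\Psi\in L^2$, a Neumann series gives a solution with $\norm{\phi(t)}\le C/r(t)$. For a bounded solution with $f=0$, freezing $\xi$ at a time $t_0$ gives $\norm{\phi(t_0)}\le o(1)\sup_t\norm{\phi(t)}$. This proves uniqueness.

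\step{Pointwise bounds.}
Interior parabolic estimates give $|\phi|\le C/r$ on the moving compact set $\{qQ_\xi^{q-1}\ge c_0/4\}$. By Kato's inequality and \eqref{eq:path},
\[
 \Bigl(\partial_t-\Delta_0-\frac{c_0}4\Bigr)|\phi|\le C\frac\Psi r,\qquad
 \Bigl(\partial_t-\Delta_0-\frac{c_0}4\Bigr)\frac\Psi r\ge\frac{c_0}2\frac\Psi r .
\]
The semigroup generated by $\Delta_0+c_0/4$ is positive and decays exponentially in $L^2$. Comparison from $t=-\infty$ gives $|\phi|\le C\Psi/r$. The gradient bound follows from interior estimates, because $\log\Psi$ is Lipschitz in the hyperbolic metric.
\end{proof}

\subsection{A barrier for the emitted heat}
The next lemma is where the iterated logarithm enters.

\begin{lemma}\label{lem:outer}
Let $\nu$ be small. Given $C_*$, one can choose $\varepsilon_0$ and $K_0$ so that the following holds for large $\Lambda$. For every path there is a continuous function $\bar v$ on $\Sigma\times\R$, depending continuously on $(x,z,t,\xi(t))$, with $0<\bar v\le Cr^{\delta-k}$ and, in the weak sense,
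\[
 (\partial_t-\Delta)\bar v\ge\bar g:=\bar v^q+C_*r^{-k}E\,\one_{\mathcal L}.
\]
\end{lemma}
\begin{proof}
Put $\hat r=\varrho+r$ and $\Pi=G(\hat r)/\hat r^2$. Let $\Delta_W=W^{-1}\partial_x(W\partial_x)$, where $W=W(\varrho(x))$. We first construct two functions $v_i(x,t)$ that satisfy, on their domains,
\begin{equation}\label{eq:vi}
\begin{gathered}
 (\partial_t-\Delta_W)v_i\ge c\,\frac\Pi{\log\log\varrho}+c\,\frac{G(r)}rE,\qquad0<v_i\le CG(\hat r),\\
 |\partial_tv_i|+\varrho^{-1}|\partial_xv_i|\le C\Pi,\qquad|\partial_x^2v_i|\le C\Pi+C\frac{G(r)}rE .
\end{gathered}
\end{equation}
The constants will depend only on $k$ and $\nu$. Put $K_2=6\cdot2^k$ and choose $K_1$ with $K_1^k>2K_2$.

\step{The region $|x|\le K_1r$.}
Fix a smooth function $\chi_4:\R\to[-1,1]$ that equals the sign function outside $[-\frac14,\frac14]$. Set
\[
 \psi=\frac1\nu\log\cosh(\nu(x-\xi))+\chi_4(\xi/\Lambda)(x-\xi),\qquad
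 v_1=G(r)\Bigl(4-\frac{x^2}{K_1^2r^2}-\frac\psi{4K_1r}\Bigr).
\]
Then $2G(r)\le v_1\le5G(r)$, $\psi_{xx}=\nu E$, and $|\psi_t|\le C|\dot\xi|$. In particular $|\partial_tv_1|=o(\Pi)$ by \eqref{eq:path}.

We have $\psi_x=\tanh(\nu(x-\xi))+\chi_4(\xi/\Lambda)$. This is $O(e^{-cr})$ when $\varrho\le r/4$, so $|\psi_x|\le C\varrho/r$. The drift $W_x/W$ has the sign of $x$ and vanishes for $|x|\le\Lambda/2$. If $x>\Lambda/2$, then either $\xi\ge\Lambda/4$ and $\psi_x\ge0$, or $x-\xi\ge cr$ and $\psi_x\ge-Ce^{-cr}$. The case $x<-\Lambda/2$ is symmetric. Hence $\Delta_W\psi\ge\nu E-Ce^{-cr}$ and $\Delta_W(x^2)\ge2$. This proves \eqref{eq:vi} for $v_1$.

\step{The region $|x|\ge2r$.}
Here $\varrho=|x|$. Put $\theta=t/x^2$, $\theta_1=\theta-1/(2k+4)$, and
\[
 v_2=K_2G(\varrho)\Bigl(2-\frac{\log(1+\theta_1^2)}{5\log\log\varrho}\Bigr).
\]
By \eqref{eq:path}, $|\theta|\le C\log^2\varrho$, so the last factor lies in $[1,2]$. Up to errors $O(1/\log\varrho)$, we have $xW_x/W=k+1$, $xG_x/G=-k$, and $x^2\Delta_WG/G=0$. For $\Phi(\theta)=-\log(1+\theta_1^2)$ this gives
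\[
 (\partial_t-\Delta_W)v_2=\frac{K_2G(\varrho)}{x^2}\Bigl(\frac{\Xi(\theta)}{5\log\log\varrho}+O\Bigl(\frac1{\log\varrho}\Bigr)\Bigr),
\]
where
\[
 \Xi=(1-(2k+4)\theta)\Phi'-4\theta^2\Phi''
 =\frac{(4k+8)\theta_1^2}{1+\theta_1^2}+\frac{8\theta^2(1-\theta_1^2)}{(1+\theta_1^2)^2}.
\]
For $|\theta_1|\le1$ the two terms are nonnegative and do not vanish together. For $|\theta_1|\ge1$ we have $|\theta|\le\frac76|\theta_1|$, and $8(\frac76)^2<12<4k+8$. Thus $\Xi\ge c>0$. The functions $\Phi'$, $\theta\Phi'$, $\theta^2\Phi''$ are bounded, and $E\le Ce^{-c|x|}$ in this region. So \eqref{eq:vi} holds for $v_2$.

\step{Correction in the fiber.}
Put $B=Kr^{-k}E+\varrho^{1/2}\Pi$. For large $\Lambda$,
\[
 |B_t|+|B_x|+|B_{xx}|\le C\nu B,\qquad\zeta B\le Cr^{\delta-k}=o(1),
\]
where the first constant does not depend on $\nu$ or $K$. We claim that
\begin{equation}\label{eq:piece}
 (\partial_t-\Delta)(v_i+\zeta B)\ge(v_i+\zeta B)^q+C_*r^{-k}E\,\one_{\mathcal L}.
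\end{equation}
Note first that $v_i^q\le C\varepsilon_0^{q-1}\Pi/\log\log\varrho$.

Off $\mathcal H$ we have $|\zeta_x|+|\zeta_{xx}|=o(1)\max\{1,\zeta\}$. If $\nu$ is small, \eqref{eq:drift} and \eqref{eq:zeta} give
\[
 (\partial_t-\Delta)(\zeta B)\ge c\max\{1,\zeta\}B .
\]
By \eqref{eq:drift} and \eqref{eq:vi}, $|(\partial_t-\Delta)v_i|\le C\Pi\log\varrho+CG(r)E/r=o(B)$. Also $(v_i+\zeta B)^q=o(1)\max\{1,\zeta\}B$. Thus \eqref{eq:piece} holds off $\mathcal H$ once $K$ is large in terms of $C_*$.

On $\mathcal H$ we have $\Delta v_i=\Delta_Wv_i$, and $\zeta,\zeta_x,\zeta_{xx}$ are $O(\varrho^{-2})$. By \eqref{eq:zeta},
\[
 2^q(\zeta B)^q-(\partial_t-\Delta)(\zeta B)\le\frac{C\varrho^k}{W(\varrho)}B\le\frac{CK}{W(r)}E+o(1)\frac\Pi{\log\log\varrho}.
\]
In the last step we used that $E\le Ce^{-c\hat r}$ unless $r/2\le\varrho\le2r$. Now $G(r)/r=\varepsilon_0K_0/W(r)$. Choose $\varepsilon_0$ small and then $K_0$ large. The first inequality in \eqref{eq:vi} absorbs both $2^qv_i^q$ and the last display. This proves \eqref{eq:piece}.

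Our choice of $K_1$ and $K_2$ gives $v_1<v_2$ at $|x|=2r$ and $v_2<v_1$ at $|x|=K_1r$. Let $\bar v$ be the minimum of those functions $v_i+\zeta B$ that are defined at the given point. It is continuous and is a weak supersolution with the stated properties.
\end{proof}

\subsection{Gluing}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)}]
Take $\nu<\sqrt k/8$ small enough for both lemmas. Let $\mathcal K$ be the set of triples $(p,\hat f,\hat g)$ of measurable functions on $\R$, $\R^2\times\R$, and $\Sigma\times\R$ with $p_0/2\le p\le2p_0$, $|\hat f|\le1$, and $|\hat g|\le1$. It is convex, and it is compact and metrizable in the weak-$*$ topology.

A triple determines a path $\xi$ and sources $f=\hat f\Psi/r$ and $g=\hat g\bar g$. Let $\phi$ solve \eqref{eq:inner} and put
\[
 U=Q_\xi+\phi,\qquad v(t)=\int_{-\infty}^te^{(t-t')\Delta}g(t')\,dt' .
\]
By Lemma~\ref{lem:outer}, $|v|\le\bar v$. By stochastic completeness, $v$ is the only bounded solution of $(\partial_t-\Delta)v=g$ that tends to zero uniformly as $t\to-\infty$.

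The cutoff $\chi=\chi_0(\sigma-1)$ is supported in $\mathcal L$ and satisfies $|\nabla\chi|+|\Delta\chi|\le C$. Define
\begin{align*}
 \mathcal N&=|\chi U+v|^q-|\chi U|^q-|v|^q,\\
 F&=Y^2b\,U_x+\bigl(|U|^q-Q_\xi^q-qQ_\xi^{q-1}\phi\bigr)+\mathcal N .
\end{align*}
The function $\mathcal N$ is supported in $\mathcal L$, so it is defined on both the plane and the cylinder. Set
\begin{gather*}
 p_1=\frac{\ip F{Z_\xi}}{b(\xi)\bigl(\norm Z^2-\ip\phi{\partial_xZ_\xi}\bigr)},\qquad f_1=\dot\xi Z_\xi+F,\\
 g_1=|v|^q+2\nabla\chi\cdot\nabla U+U\Delta\chi+(\chi^q-\chi)|U|^q+(1-\chi)\mathcal N .
\end{gather*}
We consider the map $(p,\hat f,\hat g)\mapsto(p_1,rf_1/\Psi,g_1/\bar g)$.

\step{The map preserves $\mathcal K$.}
We have $|\mathcal N|\le C|U||v|^{\min\{1,q-1\}}$, and the bracket in $F$ is $O(|\phi|^{\min\{2,q\}})$. By \eqref{eq:delta} and the two lemmas, both are $O(r^{-1-\varepsilon}\Psi)$ for some $\varepsilon>0$. Moreover,
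\[
 b(x)\le Cb(\xi)(1+|x-\xi|)^2,\qquad b(\xi)=o(1/r),\qquad r^{-1-\varepsilon}=o(b(\xi)),
\]
and $b(x)/b(\xi)=1+o(1)$ for bounded $x-\xi$. Since $Z_\xi$ decays exponentially faster in $x$ than $\Psi$, it follows that
\[
 |f_1|\le o(1)\Psi/r,\qquad\ip F{Z_\xi}=b(\xi)\bigl(\norm{YZ}^2+o(1)\bigr).
\]
In particular $p_1=p_0+o(1)$. The function $g_1-|v|^q$ is supported in $\{1\le\sigma\le2\}$, where $Y\asymp1/\varrho$. There it is bounded by
\[
 C(|U|+|\nabla U|)\le C\varrho^{-k}(1+\varrho^\delta/r)E^2\le C_*r^{-k}E .
\]
This fixes $C_*$. It depends only on $k,\delta,\nu$, since only the bound $|v|\le1$ has been used for $v$. Hence $|g_1|\le\bar g$.

\step{A fixed point.}
Suppose that a sequence converges in $\mathcal K$. The paths and the weights then converge locally uniformly. By interior parabolic estimates and the two uniqueness statements, so do $\phi$, $v$, and their gradients. The inner products converge by domination, and $f_1$ is affine in $\dot\xi$. Thus the map is continuous, and the Schauder--Tychonoff theorem gives a fixed point.

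At the fixed point put $\alpha=\ip\phi{Z_\xi}$. Pairing \eqref{eq:inner} with $Z_\xi$ and using $p=p_1$ gives
\[
 \dot\alpha+\norm Z^2\alpha=\dot\xi\bigl(\norm Z^2-\ip\phi{\partial_xZ_\xi}\bigr)+\ip F{Z_\xi}=0 .
\]
Since $\alpha$ is bounded on $\R$, it vanishes. By \eqref{eq:light}, equation \eqref{eq:inner} now says that $U_t-\Delta U=|U|^q+\mathcal N$ on $\mathcal L$. Together with $g=g_1$, this shows that $u=\chi U+v$ is a bounded solution of $u_t-\Delta u=|u|^q$ on $M\times\R$. It is classical by interior regularity. It is nonzero, since its value at $x=z=t=0$ is $\varphi(0)+o(1)$.

Finally, compare $u$ with the solution of $m'=|m|^q$, $m(t_0)=-\norm u_\infty$. This is allowed because $M$ is stochastically complete. Letting $t_0\to-\infty$ gives $u\ge0$, and hence $u>0$.
\end{proof}

\subsection{Stationary solutions on graphs}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
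Give the half-line $\{0,1,2,\dots\}$ the weights $c_{n,n+1}=(n+2)^{D-1}\log^b(n+2)$. This graph is volume doubling. It satisfies the scale-invariant Poincar\'e inequality: on balls far from the origin the weights are comparable, and on $[0,N]$ one uses the discrete Hardy inequality with $\sup_{m<N}V(m)\sum_{m\le n<N}c_{n,n+1}^{-1}\le CN^2$. By Delmotte's theorem \cite{De}, the lazy walk $(I+P)/2$ satisfies two-sided Gaussian bounds.

Write $(1-t)^{-s}=\sum_ja_jt^j$. Then $a_0=1$, $a_j\asymp(j+1)^{s-1}$, and $a_j$ is nonincreasing. The kernel of $A^{-s}=\sum_ja_jP^j=2^{-s}\sum_ja_j((I+P)/2)^j$ with respect to $\mu$ therefore satisfies
\[
 \mathsf G(n,m)\asymp\sum_{j\ge(1+|n-m|)^2}\frac{j^{s-1}}{\mu(B(n,\sqrt j))}.
\]
Hence $g=\mathsf G(\cdot,0)\asymp(n+2)^{2s-D}\log^{-b}(n+2)$. Since $b(q-1)>1$, we have $\sum g^q\mu<\infty$ and $g(n)^{q-1}\le C(n+2)^{-2s}$. Also $\mathsf G(n,m)\le Cg(n)$ for $|n-m|\ge n/2$, while $\sum_{|m-n|<n/2}\mathsf G(n,m)\mu(m)\le Cn^{2s}$. Splitting the sum accordingly gives
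\begin{equation}\label{eq:gq}
 \sum_m\mathsf G(n,m)g(m)^q\mu(m)\le Cg(n).
\end{equation}

Attach a new vertex $*$ to $0$ by an edge of small weight $\varepsilon$. The new graph has the required volume growth; let $\mu_\varepsilon$ and $\mathsf G_\varepsilon$ be its measure and kernel. Erasing the excursions $0\to*\to0$ from the new walk gives the old walk. These excursions only delay later visits, and they multiply the mean number of visits to $0$ by $\mu_\varepsilon(0)/\mu(0)$. Every visit to $*$ at a positive time follows a visit to $0$. Since $a_j$ is nonincreasing,
\[
 \mathsf G_\varepsilon(n,m)\le\mathsf G(n,m),\qquad\mathsf G_\varepsilon(n,*)\le g(n),\qquad1\le\varepsilon\mathsf G_\varepsilon(*,*)\le1+\varepsilon g(0).
\]
Consider pairs $(\theta,u)$ with $\frac12\le\theta\le2$ and $0\le u(n)\le2^{q+1}\varepsilon g(n)$. Put $\mathcal Ru=\sum_{m\ge0}\mathsf G_\varepsilon(\cdot,m)u(m)^q\mu_\varepsilon(m)$ and define
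\[
 (\theta,u)\longmapsto\biggl(\Bigl(\frac{\theta-\mathcal Ru(*)}{\varepsilon\mathsf G_\varepsilon(*,*)}\Bigr)^{1/q},\ \varepsilon\theta^q\mathsf G_\varepsilon(\cdot,*)+\mathcal Ru\biggr).
\]
As $\varepsilon\to0$, the first component is $\theta^{1/q}+o(1)$. By \eqref{eq:gq}, the second is at most $(2^q\varepsilon+C\varepsilon^q)g$. For small $\varepsilon$ this is a continuous self-map of a compact convex set in the product topology. At a fixed point put $u(*)=\theta$. Then $u$ is bounded and positive, and $u=A^{-s}(u^q)$ on the new graph. Hence $A^su=u^q$.
\end{proof}

\end{document}
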